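\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sheaf}[1]{\mathscr{#1}}
\newcommand{\OO}{\sheaf{O}}
\newcommand{\EE}{\sheaf{E}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\contract}{\mathbin{\lrcorner}}
\newcommand{\Harm}{\mathbf{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ob}{ob}
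\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ks}{ks}

\title[Vector bundles and moduli stabilization]{Vector bundles and moduli
stabilization on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle on a Calabi--Yau threefold $X$ need not deform along with $X$,
and in heterotic string theory this is used to fix complex structure moduli. We
determine which moduli can be fixed, when the Chern classes are left free. Say
that a bundle resists a first order deformation of $X$ if it does not extend to
it, even after a ramified base change. We prove that a deformation is resisted
by some bundle if and only if it pairs nontrivially with the tangent space of
the algebraic intermediate Jacobian $J_a(X)$. A single stable rank $2$ bundle,
obtained from the Serre construction, resists all of these. Nothing is assumed
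about the singularities of the moduli spaces of bundles.

Consequently some bundle fixes all moduli of $X$ if and only if
\begin{equation*}
\dim J_a(X) = h^{2,1}(X),
\end{equation*}
which forces $X$ to be an attractor of rank two. For families of threefolds we
find that the locus swept out by a generically reduced component of the relative
moduli space of stable bundles has codimension $\dim J_a$, and that every locus
with this codimension is swept out by some component.

As examples, we show that exactly $100$ of the $101$ moduli of the Fermat
quintic can be fixed, and that all $103$ moduli of the Fermat sextic in
$\PP(1,1,1,1,2)$ can be fixed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The obstruction to extending a vector bundle $\EE$ to a first order deformation
of the underlying manifold $X$ is computed by a linear map
$H^1(T_X)\to H^2(\End\EE)$, given by the Atiyah class \cite{atiyah57}. When $X$
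is a Calabi--Yau threefold, this obstruction generates a potential for the
complex structure moduli in heterotic string theory. The observation goes back
to Witten \cite{witten86}, and Anderson, Gray, Lukas and Ovrut
\cite{AGLO1,AGLO3} developed it into a method for stabilizing moduli. Their
scenario \cite{AGLO2} calls for a bundle that fixes the complex structure
completely, and in \cite{AGLO4} they raise the problem of locating the points
and subvarieties of the moduli space at which a bundle can hold the threefold.
They compute these loci for particular extensions of line bundles. To our
knowledge there has been no criterion valid for all bundles, and it has not been
known which threefolds can be fixed.

We give such a criterion in terms of the Abel--Jacobi map (Theorems
\ref{thm:main} and \ref{thm:loci}). The starting point is familiar: on a
Calabi--Yau threefold, the first order obstruction is the transpose of the
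infinitesimal Abel--Jacobi map. This is explained for curves by
Burchard--Clemens \cite{BC98}, and was carried further by Clemens
\cite{clemens02,clemens98}; see also Donagi--Markman \cite{DM94}. It says what
happens at a nonsingular point of a moduli space of bundles. But these moduli
spaces may be singular, and even everywhere nonreduced (Thomas \cite{thomas99}),
and then a first order obstruction need not come from any actual family of
cycles. We deal with this by means of Behrend's theorem \cite{behrend09} that
the obstruction cone is Lagrangian. It shows that the extra obstructions
disappear after a ramified base change, whereas those coming from families of
cycles persist. The Serre construction then supplies enough families. The
bundles we construct have large second Chern class, and we do not impose the
anomaly condition of the physical theory. Our upper bounds hold for all Chern
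classes.

\subsection{Notation}

The ground field is $\CC$ unless we say otherwise. A Calabi--Yau threefold is a
nonsingular projective threefold $X$ with a nowhere vanishing holomorphic
$3$-form $\Omega$. We fix a very ample divisor $H$, write $\OO_X(n)$ for
$\OO_X(nH)$, and use the word stable for $\mu$-stable with respect to $H$. Chow
groups have rational coefficients.

For a vector bundle $\EE$, Serre duality gives perfect pairings
\begin{align*}
\langle\kappa,\eta\rangle &= \int_X \Omega\wedge(\kappa\contract\eta), &
\kappa&\in H^1(T_X), & \eta&\in H^2(\Omega^1_X),\\
(v,w) &= \int_X \Omega\wedge\tr(v\wedge w), &
v&\in H^1(\End\EE), & w&\in H^2(\End\EE).
\end{align*}
The symbol $\perp$ refers to the first of these. The Kodaira--Spencer map of a
family of bundles $(\EE_t)_{t\in T}$ on $X$ is denoted
$\rho_t\colon T_tT\to H^1(\End\EE_t)$. We put $R_m=\CC[u]/(u^{m+1})$. An arc is
a holomorphic map from a small disc with coordinate $u$.

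\section{The Abel--Jacobi map}

We begin by recalling how the Atiyah class governs the variation of the second
Chern class in a family of bundles. We then show that stable bundles of rank $2$
account for all the variation that algebraic cycles allow (Corollary
\ref{cor:family}).

\subsection{The Atiyah map and its transpose}

The Atiyah class $\at(\EE)\in H^1(\Omega^1_X\otimes\End\EE)$ defines two maps
\begin{align*}
\alpha_\EE&\colon H^1(T_X)\to H^2(\End\EE), & \kappa&\mapsto\kappa\contract\at(\EE),\\
\sigma_\EE&\colon H^1(\End\EE)\to H^2(\Omega^1_X), & v&\mapsto\pm\tr(v\cdot\at(\EE)),
\end{align*}
where we choose the sign so that
\begin{equation}\label{eq:transpose}
(v,\alpha_\EE(\kappa)) = \langle\kappa,\sigma_\EE(v)\rangle.
\end{equation}

Let $C$ be a nonsingular projective curve and $\Gamma$ a codimension $2$ cycle
on $C\times X$. The induced map $\Gamma_*\colon H^1(C,\QQ)\to H^3(X,\QQ)$ is a
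morphism of Hodge structures of type $(1,1)$.

\begin{definition}
Let $N(X)\subset H^3(X,\QQ)$ be the sum of the images of all maps $\Gamma_*$. It
is a Hodge substructure of type $(2,1)+(1,2)$. We write
$V(X)\subset H^2(\Omega^1_X)$ for its part of type $(1,2)$, and $a(X)$ for the
dimension of $V(X)$.
\end{definition}

The space $V(X)$ is the tangent space to the algebraic intermediate Jacobian
$J_a(X)$, i.e.~to the Abel--Jacobi image of the algebraically trivial
$1$-cycles. So $a(X)=\dim J_a(X)$.

The restriction of $\Gamma_*$ to $H^{0,1}(C)$ is given by the K\"unneth
component
\begin{equation*}
\gamma\in H^0(\Omega^1_C)\otimes H^2(\Omega^1_X)
\end{equation*}
of the class of $\Gamma$. We regard $\gamma$ as a holomorphic $1$-form on $C$
with values in $V(X)$. The values of all such forms span $V(X)$. The following
is a form of Griffiths' formula \cite{griffiths69} for the derivative of the
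Abel--Jacobi map.

\begin{lemma}\label{lemma:griffiths}
Let $\EE$ be a vector bundle on $T\times X$.
\begin{enumerate}
\item Suppose that $T$ is an affine open subset of $C$, that $\EE$ is algebraic,
and that $\Gamma$ restricts to $\ch_2(\EE)$. Then $\sigma_{\EE_t}\circ\rho_t$
equals $\gamma_t$, up to a universal nonzero factor.
\item If $T$ is any complex manifold and $\EE$ is holomorphic, then the image of
$\sigma_{\EE_t}\circ\rho_t$ is contained in $V(X)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (1) we have
\begin{equation*}
H^2(\Omega^2_{T\times X}) =
\big(H^0(\Omega^1_T)\otimes H^2(\Omega^1_X)\big)\oplus
\big(H^0(\OO_T)\otimes H^2(\Omega^2_X)\big).
\end{equation*}
The class of $\ch_2(\EE)$ in this group is a constant multiple of
$\tr(\at(\EE)^2)$. The components of $\at(\EE)$ along $T$ and along $X$ are
$\rho_t$ and $\at(\EE_t)$. Projection to the first summand gives (1).

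Part (2) follows for algebraic families over nonsingular varieties, since every
tangent vector is tangent to a nonsingular affine curve. A holomorphic family is
locally the pullback of an algebraic one, along a holomorphic map $f$ from a
connected $T$ to an open subset of a Quot scheme. Let $Q$ be the Zariski closure
of $f(T)$. The chain rule gives the claim at the points mapping to the
nonsingular locus of $Q$. These are dense in $T$, and we conclude by continuity.
\end{proof}

\subsection{Construction of families}

We use the Serre construction in the following form (Hartshorne
\cite[Thm.~1.1 and Rem.~1.1.1]{hartshorne78}). If $Y\subset X$ is a locally
complete intersection curve with $\omega_Y\cong\OO_Y(n)$ and $n\ne 0$, then there
is an extension
\begin{equation}\label{eq:serre}
0\to\OO_X\to\sheaf{F}\to\sheaf{I}_Y(n)\to 0
\end{equation}
with $\sheaf{F}$ locally free, so that $\det\sheaf{F}=\OO_X(n)$ and
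$c_2(\sheaf{F})=[Y]$. The hypothesis $H^1(\OO_X(-n))=H^2(\OO_X(-n))=0$ holds by
Kodaira vanishing.

In the next proof we make a curve subcanonical by Ferrand's doubling
\cite{ferrand75}. We then force stability by adding disjoint complete
intersections, as is done in \cite{hartshorne78} on $\PP^3$ and by Gulbrandsen
\cite{gulbrandsen09} on abelian threefolds.

\begin{proposition}\label{prop:serre}
Let $k\supset\CC$ be an algebraically closed field, and let
$\Gamma_1,\dots,\Gamma_r$ be reduced curves in $X_k$. There is a stable rank $2$
bundle $\EE$ on $X_k$ with trivial determinant, such that
\begin{equation*}
\ch_2(\EE)\equiv 2\sum_i[\Gamma_i]
\end{equation*}
where $\equiv$ denotes rational equivalence modulo multiples of $H^2$.
\end{proposition}

\begin{proof}
We write $X$ for $X_k$.

Step 1: Present each ideal sheaf $\sheaf{I}_{\Gamma_i}$ as a quotient of a sum
of at least three line bundles of the form $\OO_X(-n)$. The kernel is locally
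free, because $\Gamma_i$ is Cohen--Macaulay. Let $\sheaf{K}$ be the direct sum
of these kernels, and $e\ge 2$ its rank. Then $c_1(\sheaf{K})$ is a multiple of
$H$, and $c_2(\sheaf{K})\equiv-\sum[\Gamma_i]$. For $l$ large, $e-1$ general
sections of $\sheaf{K}(l)$ become dependent along a curve $Y$ of class
$c_2(\sheaf{K}(l))\equiv-\sum[\Gamma_i]$. By Kleiman's transversality theorem
\cite{kleiman74}, the singular locus of $Y$ has codimension $6$ in $X$, so $Y$
is nonsingular.

Step 2: Take $n$ so large that $\sheaf{N}_{Y/X}\otimes\omega_Y(2n)$ is globally
generated. This bundle has rank $2$ on a curve, so it has a nowhere vanishing
section. Thus there is a surjection $\sheaf{I}_Y\to\omega_Y(2n)$. Its kernel is
the ideal of a locally complete intersection $Y'$, and
\begin{equation*}
0\to\omega_Y(2n)\to\OO_{Y'}\to\OO_Y\to 0
\end{equation*}
is exact. Dualizing, we see that $\omega_{Y'}$ restricts to $\OO_Y(-2n)$. Since
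$H^1(\omega_Y(2n))=0$, the map $\Pic Y'\to\Pic Y$ is injective, and so
$\omega_{Y'}\cong\OO_{Y'}(-2n)$. Now \eqref{eq:serre} gives a rank $2$ bundle
$\sheaf{F}$ with determinant $\OO_X(-2n)$ and $c_2(\sheaf{F})=2[Y]$.

Step 3: For $m$ large, a general section of $\sheaf{F}(n+m)$ vanishes along a
nonsingular curve $Z_0$, with canonical bundle $\OO_{Z_0}(2m)$ and
$[Z_0]\equiv 2[Y]$. Put $\delta=mH^3$. A general intersection of two divisors in
$|mH|$ misses any given curve, and is not contained in any given surface. So we
can choose such intersections $Z_1,\dots,Z_p$, one after the other, in such a
way that $Z=Z_0\cup\dots\cup Z_p$ is a disjoint union of nonsingular curves and
\begin{equation}\label{eq:nosurface}
H^0(\sheaf{I}_Z(\delta))=0.
\end{equation}
We have $\omega_Z\cong\OO_Z(2m)$, and \eqref{eq:serre} gives a locally free
extension
\begin{equation*}
0\to\OO_X(-m)\to\EE\to\sheaf{I}_Z(m)\to 0.
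\end{equation*}
Its determinant is trivial, and $\ch_2(\EE)\equiv-[Z]\equiv 2\sum[\Gamma_i]$.

Suppose $\sheaf{L}\subset\EE$ is an invertible subsheaf of nonnegative degree.
It has no nonzero map to $\OO_X(-m)$, so it embeds in $\sheaf{I}_Z(m)$. Hence
$Z$ lies on a surface in $X$ of degree at most $\delta$. In the embedding given
by $H$, a general cone over this surface is a hypersurface of degree at most
$\delta$ which does not contain $X$. This contradicts \eqref{eq:nosurface}, so
$\EE$ is stable.
\end{proof}

\begin{corollary}\label{cor:family}
There is a family $(\EE_t)_{t\in T}$ of stable rank $2$ bundles on $X$ with
trivial determinant, over a nonsingular variety $T$, such that
$\sigma_{\EE_t}\circ\rho_t$ has image $V(X)$ for every $t$.
\end{corollary}

\begin{proof}
If $a(X)=0$, a single bundle from the proposition will do. Otherwise choose
curves $C_i$ and irreducible surfaces $\Gamma_i\subset C_i\times X$, for
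$1\le i\le a(X)$, such that the values of the associated forms $\gamma_i$ at
suitable points make up a basis for $V(X)$. Each $\Gamma_i$ dominates $C_i$,
since $\gamma_i\ne0$. On the product $P=\prod C_i$, the form $\sum\gamma_i$ maps
the tangent space at a general point onto $V(X)$.

Apply the proposition to the generic fibres of the $\Gamma_i$, over an algebraic
closure of the function field of $P$. The resulting bundle, the trivialization
of its determinant and the rational equivalence spread out over a variety $T$
which is \'etale over $P$. After shrinking $T$, all members of the family are
stable. Multiples of $H^2$ do not contribute to the K\"unneth component
$\gamma$. Hence Lemma \ref{lemma:griffiths}, applied to curves in $T$,
identifies $\sigma_{\EE_t}\circ\rho_t$ with a nonzero multiple of the pullback
of $\sum\gamma_i$. Shrinking $T$ once more finishes the proof.
\end{proof}

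\section{Digression on critical loci}

This section concerns a holomorphic function $W$ on a ball $U\subset\CC^n$, and
the directions in which $dW$ can tend to zero. Lemma \ref{lemma:lagrangian} is
the analytic version, for exact forms, of Behrend's theorem on Lagrangian cones
\cite[Section 4]{behrend09}. We include a short proof, and then extract the two
consequences that we need.

\subsection{The cone of limits}

Let $Z\subset U$ be the set of critical points of $W$, with its reduced
structure. For $y\in Z$, let $\Lambda_y\subset T^*_yU$ be the set of covectors
$\xi$ for which there are an integer $m\ge1$ and an arc $y(u)$, with $y(0)=y$,
such that
\begin{equation}\label{eq:arc}
dW_{y(u)} = u^m\xi+O(u^{m+1}).
\end{equation}
Let $\Lambda\subset T^*U$ be the union of the sets $\Lambda_y$. Constant arcs
show that it contains the zero section over $Z$. We write
$\theta=\sum\xi_i\,dy_i$ for the canonical $1$-form on $T^*U$.

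\begin{lemma}\label{lemma:lagrangian}
The set $\Lambda$ is a closed analytic subset of $T^*U$, of pure dimension $n$
and invariant under scaling in the fibres. If $\phi\colon S\to T^*U$ is a
holomorphic map from a complex manifold, with image in $\Lambda$, then
$\phi^*\theta=0$.
\end{lemma}

\begin{proof}
Let $G\subset T^*U\times\CC$ be the closure of
\begin{equation}\label{eq:graph}
\{(y,\xi,\lambda) : \lambda\ne0,\ \lambda\xi=dW_y\}.
\end{equation}
It is an irreducible analytic set of dimension $n+1$. We claim that $\Lambda$ is
the hypersurface $\lambda=0$ in $G$. An arc as in \eqref{eq:arc} gives the arc
$(y(u),u^{-m}dW_{y(u)},u^m)$ in $G$, with centre $(y,\xi,0)$. Conversely, each
point of the hypersurface is the centre of an arc in $G$ along which $\lambda$
is not identically zero, and after a change of parameter we have $\lambda=u^m$.
This proves the claim. The first assertion follows, since $G$ is invariant under
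$(\xi,\lambda)\mapsto(c\xi,c^{-1}\lambda)$.

The second assertion is local. Choose a resolution of singularities
$\tilde{G}\to G$ on which $\lambda$ defines a normal crossing divisor, with
nonsingular components $D_i$. On $\tilde{G}$ we have $\lambda\theta=dW$, and
therefore $d\lambda\wedge\theta=-\lambda\,d\theta$. Near a general point of
$D_i$ we may write $\lambda=z^m$, where $z$ is a coordinate defining $D_i$. Then
\begin{equation*}
m\,dz\wedge\theta=-z\,d\theta,
\end{equation*}
which shows that $\theta$ pulls back to zero on $D_i$.

The $D_i$ together map onto $\Lambda$, so the fibred products
$S\times_\Lambda D_i$ together map onto $S$. They are countable unions of
locally closed submanifolds. By Sard's theorem, one of these submanifolds has a
point where the projection to $S$ is a submersion, and such a point can be found
over any nonempty open subset of $S$. Near its image, $\phi$ lifts to some
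$D_i$. Thus $\phi^*\theta$ vanishes on a dense subset of $S$.
\end{proof}

\subsection{Conormal vectors}

We can now compare $\Lambda$ with the conormal spaces to $Z$, in both
directions.

\begin{proposition}\label{prop:conormal}
Let $W$, $Z$ and $\Lambda$ be as above.
\begin{enumerate}
\item If a holomorphic $1$-form $g$ on $U$ pulls back to zero on the nonsingular
locus of $Z$, then $g_y\in\Lambda_y$ for every $y\in Z$.
\item Let $f\colon T\to U$ be a holomorphic map from a complex manifold, with
image in $Z$. For all $t$ outside a set of measure zero, every element of
$\Lambda_{f(t)}$ vanishes on the image of $df_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z'$ be a connected component of the nonsingular locus of $Z$. It is open in
$Z$, so the part of $\Lambda$ lying over $Z'$ has pure dimension $n$. Let
$\Lambda'$ be an irreducible component of this part which contains the zero
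section. The projection $\Lambda'\to Z'$ is surjective, hence a submersion on a
dense open subset. At a point $(y,\xi)$ of that subset, the vanishing of
$\theta$ says that $\xi$ annihilates $T_yZ'$. So $\Lambda'$ is contained in the
conormal bundle of $Z'$, and the two are equal because both are irreducible of
dimension $n$. Hence $g_y\in\Lambda_y$ at all nonsingular points of $Z$. Part
(1) follows since $\Lambda$ is closed.

For (2), write the analytic set $\{(t,\xi):\xi\in\Lambda_{f(t)}\}$ as a
countable union of locally closed submanifolds. By Sard's theorem, almost every
$t$ is a regular value for the projections from all of them to $T$. At a point
$(t,\xi)$ over such a $t$, the vanishing of $\theta$ says that
$\xi\circ df_t=0$.
\end{proof}

\section{Obstructions}

We now return to the threefold $X$. After defining what it means for a bundle to
fix a modulus, we use the Chern--Simons functional to express this in terms of
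the cone $\Lambda$. The two parts of Proposition \ref{prop:conormal} then yield
the two parts of Theorem \ref{thm:main}.

\subsection{Ramified base change}

A nonzero class $\alpha_\EE(\kappa)$ does not by itself prevent the pair
$(X,\EE)$ from moving in the direction $\kappa$. For instance, if $s$ is a
coordinate on the moduli space of $X$, then the deformations of the pair might
be described by an equation $y^2=s$. The bundle is obstructed to first order in
$s$, but it deforms over a double cover. The following definition discards
obstructions of this kind.

Let $X_\kappa$ be the deformation of $X$ over $\CC[\epsilon]/(\epsilon^2)$ with
class $\kappa\in H^1(T_X)$. For $m\ge1$, let $X_{\kappa,m}$ be the deformation
over $R_m$ obtained from it by the base change $\epsilon\mapsto u^m$.

\begin{definition}\label{def:resist}
A vector bundle $\EE$ on $X$ \emph{follows} $\kappa$ if it extends to a vector
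bundle on $X_{\kappa,m}$ for some $m\ge1$. Otherwise it \emph{resists} $\kappa$.
It \emph{stabilizes} $X$ if it resists every nonzero $\kappa$.
\end{definition}

Suppose that $\EE$ stabilizes $X$. The case $m=1$ shows that $\alpha_\EE$ is
injective. Moreover, $X$ stays constant in every deformation of the pair
$(X,\EE)$ over a disc. Otherwise the induced arc in the Kuranishi space of $X$
would have a leading term $u^m\kappa$, and $\EE$ would follow $\kappa$. In Remark
\ref{rem:mass} we shall see that the definition amounts to a quadratic lower
bound for the potential.

If $\EE'$ is a deformation of $\EE$ on $X\times\Spec R_{m-1}$, we write
$\ob(\EE')\in H^2(\End\EE)$ for the obstruction to extending it to
$X\times\Spec R_m$. Rescaling $u$ multiplies this class by an arbitrary nonzero
constant, so sign conventions will not matter.

\begin{lemma}\label{lemma:ob}
The bundle $\EE$ follows $\kappa$ if and only if $\alpha_\EE(\kappa)=\ob(\EE')$
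for some $m\ge 1$ and some deformation $\EE'$ of $\EE$ over $R_{m-1}$.
\end{lemma}

\begin{proof}
Represent $\kappa$ by vector fields $\kappa_{ij}$ on the overlaps of an affine
cover of $X$. Then $X_{\kappa,m}$ is glued from trivial deformations by the
automorphisms $1+u^m\kappa_{ij}$. It is trivial modulo $u^m$, so an extension of
$\EE$ restricts to a deformation $\EE'$ on $X\times\Spec R_{m-1}$. Given any such
$\EE'$, lift its transition matrices $g_{ij}$ to $R_m$. The failure of the
cocycle condition on $X_{\kappa,m}$ differs from its failure on
$X\times\Spec R_m$ by
\begin{equation*}
u^m\,g_{ij}\,\kappa_{ij}(g_{jk})\,g_{ik}^{-1}.
\end{equation*}
The coefficient of $u^m$ depends only on $\EE$, and is a \v{C}ech cocycle for
$\pm\alpha_\EE(\kappa)$. So $\EE'$ extends to $X_{\kappa,m}$ exactly when
$\ob(\EE')\pm\alpha_\EE(\kappa)=0$.
\end{proof}

In particular, if the deformations of $\EE$ on $X$ are unobstructed, then $\EE$
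resists $\kappa$ if and only if $\alpha_\EE(\kappa)\ne0$. This is the criterion
used in \cite{AGLO1,AGLO3}.

\subsection{Calculations in the Kuranishi family}\label{sec:kuranishi}

Let $\EE$ be any vector bundle on $X$. Choose Hermitian metrics on $\EE$ and on
$X$, and rescale the latter conformally so that $\Omega$ has constant norm. Let
$\mathcal{A}^q$ be the space of $(0,q)$-forms with values in $\End\EE$, with
harmonic projection $\Harm$ and Green operator $\mathbf{G}$. We identify
$H^q(\End\EE)$ with the harmonic forms, and we use the pairing $(\ ,\ )$ on
forms as well as on classes.

We recall Kuranishi's construction; see Miyajima \cite{miyajima89} and
Joyce--Song \cite[Chapter 9]{JS12}. On a small ball $U\subset H^1(\End\EE)$
around the origin, there is a holomorphic map $A\colon U\to\mathcal{A}^1$ with
$A(0)=0$ and
\begin{equation}\label{eq:kuranishi}
A(y)=y-\dbar^*\mathbf{G}\big(A(y)\wedge A(y)\big).
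\end{equation}
Put $F=\dbar A+A\wedge A$. The equations $F=0$ and $\Harm F=0$ define the same
analytic subspace $K\subset U$. The operators $\dbar+A(y)$ define a family
$(\EE_y)_{y\in K}$, which is a semiuniversal deformation of $\EE$. If $\EE$ is
stable, then after shrinking $U$ this family is universal at each of its points.

An arc $y(u)$ in $U$ with centre $y$ defines an $R_{m-1}$-valued point of $K$
exactly when
\begin{equation}\label{eq:beta}
F(y(u))=u^m\beta+O(u^{m+1})
\end{equation}
for some $\beta\in\mathcal{A}^2$. In that case $\beta$ is closed for the
holomorphic structure $\EE_y$, and it represents the obstruction $\ob(\EE')$ of
the induced deformation $\EE'$ of $\EE_y$.

The next lemma is the well known description of $K$ as a critical locus
(Donaldson--Thomas \cite{DT98}, Clemens \cite{clemens02}, Joyce--Song
\cite{JS12}). We give the calculation because we need both formulas.

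\begin{lemma}\label{lemma:cs}
The function $W=\frac12(A,\dbar A)+\frac13(A,A\wedge A)$ on $U$ satisfies
\begin{equation*}
dW_y(v)=(dA_y(v),F(y))=(v,\Harm F(y)).
\end{equation*}
In particular $K$ is the critical locus of $W$.
\end{lemma}

\begin{proof}
The first equality follows from Stokes' theorem and the symmetry of the trace.
For the second, define an antilinear map
$\star\colon\mathcal{A}^q\to\mathcal{A}^{3-q}$ by
$(\phi,\psi)=\langle\phi,\star\psi\rangle_{L^2}$. Stokes' theorem gives
$\dbar^*\star=\pm\star\dbar$. As $\Omega$ has constant norm, $\star^2$ is a
nonzero constant up to sign, so also $\star\dbar^*=\pm\dbar\star$. It follows
that
\begin{equation*}
(\dbar^*\phi,\psi)=\pm(\phi,\dbar^*\psi),
\end{equation*}
so the image of $\dbar^*$ pairs to zero with the kernel of $\dbar^*$. By
\eqref{eq:kuranishi}, both $dA_y(v)-v$ and
$F-\Harm F=\dbar^*\dbar\mathbf{G}(A\wedge A)$ lie in the image of $\dbar^*$.
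Since harmonic forms lie in its kernel, the second equality follows.
\end{proof}

\begin{lemma}\label{lemma:form}
For each $\kappa\in H^1(T_X)$ there is a holomorphic $1$-form $g$ on $U$ such
that
\begin{equation*}
g_y(v)=(\rho_y(v),\alpha_{\EE_y}(\kappa))
\end{equation*}
for all $y\in K$ and all $v$ in the Zariski tangent space $T_yK$.
\end{lemma}

\begin{proof}
Let $\partial+\dbar$ be the Chern connection on $\EE$, with curvature $\Theta$.
For $y\in K$, the connection $\partial+\dbar+A(y)$ is compatible with the
holomorphic structure $\EE_y$. Hence the $(1,1)$-part $\Theta+\partial A(y)$ of
its curvature represents $\at(\EE_y)$. The form $dA_y(v)$ represents
$\rho_y(v)$. So, with a Dolbeault representative for $\kappa$, we can take
\begin{equation*}
g_y(v)=\big(dA_y(v),\ \kappa\contract(\Theta+\partial A(y))\big),
\end{equation*}
which is defined and holomorphic on all of $U$.
\end{proof}

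\subsection{The moduli that can be fixed}

We have now assembled what is needed for the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a Calabi--Yau threefold.
\begin{enumerate}
\item Every vector bundle on $X$ follows every $\kappa\in V(X)^\perp$.
\item There is a stable rank $2$ bundle on $X$, with trivial determinant, which
resists every $\kappa\notin V(X)^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1:} Let $\EE$ be a vector bundle, and use the notation of Section
\ref{sec:kuranishi}. The critical set $Z$ of $W$ is the reduction of $K$. Let
$g$ be the form associated with $\kappa$ in Lemma \ref{lemma:form}. If $y$ is a
nonsingular point of $Z$ and $v\in T_yZ$, then \eqref{eq:transpose} gives
\begin{equation*}
g_y(v)=\langle\kappa,\sigma_{\EE_y}(\rho_y(v))\rangle.
\end{equation*}
This is zero, by Lemma \ref{lemma:griffiths} and the assumption on $\kappa$. So
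$g_0\in\Lambda_0$, by the first part of Proposition \ref{prop:conormal}.

At the origin, $T_0K$ is all of $H^1(\End\EE)$ and $\rho_0$ is the identity, so
$g_0$ is the functional $(\ ,\alpha_\EE(\kappa))$. By Lemma \ref{lemma:cs} and
the definition of $\Lambda_0$, there is an arc through the origin with
\begin{equation*}
\Harm F(y(u))=u^m\alpha_\EE(\kappa)+O(u^{m+1}).
\end{equation*}
It defines a deformation $\EE'$ over $R_{m-1}$, and the closed form $\beta$ in
\eqref{eq:beta} has harmonic part $\alpha_\EE(\kappa)$. Thus
$\ob(\EE')=\alpha_\EE(\kappa)$, and $\EE$ follows $\kappa$ by Lemma
\ref{lemma:ob}.

\textbf{Part 2:} Take the family $(\EE_t)_{t\in T}$ from Corollary
\ref{cor:family}, and form the Kuranishi family of one of its members. After
replacing $T$ by a small neighbourhood of that member, the family is induced by
a holomorphic map $f\colon T\to Z$. Choose $t$ as in the second part of
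Proposition \ref{prop:conormal}, and put $y=f(t)$. We claim that
$\EE_t\cong\EE_y$ is the required bundle.

Suppose it follows $\kappa$. By Lemma \ref{lemma:ob}, it has a deformation over
some $R_{m-1}$ with obstruction $\alpha_{\EE_y}(\kappa)$. The Kuranishi family
is universal at $y$, so this deformation is induced by an arc $y(u)$ with centre
$y$. Then \eqref{eq:beta} holds, with $\beta$ representing
$\alpha_{\EE_y}(\kappa)$. By Lemma \ref{lemma:cs},
\begin{equation*}
dW_{y(u)}=u^m\xi+O(u^{m+1}),\qquad\text{where }\xi(v)=(dA_y(v),\beta).
\end{equation*}
So $\xi\in\Lambda_y$, and by the choice of $t$ it vanishes on the image of
$df_t$. For every $w\in T_tT$ we get
\begin{equation*}
0=\xi(df_t(w))=(\rho_t(w),\alpha_{\EE_t}(\kappa))
=\langle\kappa,\sigma_{\EE_t}(\rho_t(w))\rangle.
\end{equation*}
The classes $\sigma_{\EE_t}(\rho_t(w))$ fill out $V(X)$, so
$\kappa\in V(X)^\perp$.
\end{proof}

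We say that $\EE$ \emph{fixes $d$ moduli} if it resists all nonzero elements in
some $d$-dimensional subspace of $H^1(T_X)$.

\begin{corollary}\label{cor:count}
The largest number of moduli fixed by a vector bundle on $X$ is $a(X)$. In
particular, the following are equivalent.
\begin{enumerate}
\item Some vector bundle stabilizes $X$.
\item Some stable rank $2$ bundle with trivial determinant stabilizes $X$.
\item $a(X)=h^{2,1}(X)$.
\end{enumerate}
They imply that $H^{3,0}(X)\oplus H^{0,3}(X)$ is defined over $\QQ$.
\end{corollary}

\begin{proof}
The subspace $V(X)^\perp$ has codimension $a(X)$, so the first two statements
are immediate from the theorem. If (3) holds, then
$N(X)\otimes\CC=H^{2,1}\oplus H^{1,2}$, and $H^{3,0}\oplus H^{0,3}$ is its
orthogonal complement for the intersection form.
\end{proof}

\begin{remark}
Threefolds for which $H^{3,0}\oplus H^{0,3}$ is rational are the attractors of
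rank two, in the terminology of Moore \cite{moore98}. For such a threefold,
condition (3) is precisely the generalized Hodge conjecture for $H^3(X)$. Granted
that conjecture, the threefolds that can be stabilized are therefore exactly the
attractors of rank two.
\end{remark}

\begin{remark}\label{rem:mass}
The Kuranishi space of $X$ is a ball $B\subset H^1(T_X)$. That of the pair
$(X,\EE)$ is the zero locus of a holomorphic map
$\Phi\colon U\times B\to H^2(\End\EE)$, with
\begin{equation*}
\Phi(y,s)=\Harm F(y)+\alpha_\EE(s)+o(|s|)\qquad\text{as }(y,s)\to0.
\end{equation*}
The bundle $\EE$ stabilizes $X$ if and only if
\begin{equation*}
|\Phi(y,s)|^2\ge c\,|s|^2
\end{equation*}
near the origin, for some $c>0$. Indeed, if there is no such $c$, we find a
sequence $(y_i,s_i)\to0$ along which $s_i/|s_i|$ tends to some $\kappa$ and
$\Harm F(y_i)/|s_i|$ tends to $-\alpha_\EE(\kappa)$. By the description
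\eqref{eq:graph} of $\Lambda$, the class $\alpha_\EE(\kappa)$ lies in
$\Lambda_0$, so $\EE$ follows $\kappa$ as in the proof above. Conversely, if
$\EE$ follows $\kappa\ne0$, then $\Phi=O(u^{m+1})$ along an arc of the form
$(y(u),-u^m\kappa)$. Since $|\Phi|^2$ plays the role of the potential, the
inequality says that all complex structure moduli stay massive, however the
bundle moduli adjust.
\end{remark}

\begin{remark}
One might ask for more, namely that $X$ be constant in every deformation of
$(X,\EE)$ over an Artinian base. This implies that $\EE$ stabilizes $X$, so it
requires $a(X)=h^{2,1}(X)$. We have not shown that this condition is sufficient
for the stronger property.
\end{remark}

\section{Loci in the moduli space}

Let $\mathcal{X}\to B$ be a smooth projective family of Calabi--Yau threefolds
over a nonsingular irreducible variety, and assume that all Kodaira--Spencer
maps $\ks\colon T_sB\to H^1(T_{X_s})$ are surjective. Let $M\to B$ be the
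relative moduli scheme of stable vector bundles, of all ranks and Chern classes.
It is a countable union of quasiprojective schemes, and \'etale locally it
carries a universal family (see Huybrechts--Lehn \cite[Chapter 4]{HL10}). In
this section we describe the images in $B$ of the irreducible components of $M$.
These are the loci to which a stable bundle can confine the complex structure.

Let $S\subset B$ be an irreducible closed subvariety. Choose a countable
algebraically closed field $k_0\subset\CC$ over which the polarized family and
$S$ are defined. We call $s\in S$ \emph{very general} if it lies in no proper
closed subset of $S$ defined over $k_0$. Any two such points are conjugate under
an automorphism of $\CC$. As the forms $\gamma$ are defined algebraically,
$a(X_s)$ takes the same value at all of them, and we denote it by $a(S)$.

\begin{lemma}\label{lemma:codim}
For very general $s\in S$ we have $\ks(T_sS)\subset V(X_s)^\perp$. Hence
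$\codim S\ge a(S)$, with equality if and only if
$T_sS=\ks^{-1}(V(X_s)^\perp)$.
\end{lemma}

\begin{proof}
A curve $C$ and a cycle $\Gamma$ on $C\times X_s$ spread out to a family over a
variety which is smooth over a neighbourhood of $s$ in $S$. So a class
$\eta\in V(X_s)$, transported flatly along $S$, remains in
$H^{2,1}\oplus H^{1,2}$. If $\Omega_b$ is a holomorphically varying $3$-form on
$X_b$, then $\int\Omega_b\wedge\eta=0$ for all $b\in S$ near $s$. By Griffiths'
formula for the derivative of the period map, the derivative of this function
along $v\in T_sS$ is
\begin{equation*}
\int(\ks(v)\contract\Omega_s)\wedge\eta=\pm\langle\ks(v),\eta\rangle.
\end{equation*}
This proves the first statement. The second follows since $\ks$ is surjective.
\end{proof}

\begin{definition}
The subvariety $S$ is \emph{extremal} if $\codim S=a(S)$.
\end{definition}

Near a very general point $s$, an extremal subvariety is the locus where
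$\Omega_b$ is orthogonal to the rational classes in $N(X_s)$. Indeed, by the
proof just given, this locus contains $S$ and has the same tangent space.

\begin{theorem}\label{thm:loci}
Let $\mathcal{X}\to B$ and $M$ be as above.
\begin{enumerate}
\item If $M'$ is a generically reduced irreducible component of $M$, then the
closure of its image in $B$ is extremal.
\item Every extremal subvariety is the closure of the image of an irreducible
component of $M$, parametrizing rank $2$ bundles with $c_1=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1:} Let $S$ be the closure of the image. Choose a point
$[\EE]\in M'$ at which $M$ is nonsingular, lying over a very general $s\in S$.
Near this point, the morphism $M\to B$ factors through the reduced scheme $S$.
Let $v\in T_sB$ satisfy $\ks(v)\in V(X_s)^\perp$. By Theorem \ref{thm:main},
$\EE$ follows $\ks(v)$. So for some $m$ the composition
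\begin{equation*}
\Spec R_m\to\Spec\CC[\epsilon]/(\epsilon^2)\xrightarrow{\ v\ }B
\end{equation*}
lifts to $M$ at $[\EE]$, and hence factors through $S$. The homomorphism
$\epsilon\mapsto u^m$ is injective, so $v$ itself factors through $S$. Thus
$T_sS=\ks^{-1}(V(X_s)^\perp)$.

\textbf{Part 2:} Let $S$ be extremal and $s\in S$ very general. Let $\EE$ be a
bundle on $X_s$ as in the second part of Theorem \ref{thm:main}, and let $M'$ be
any irreducible component of $M$ containing $[\EE]$. All components of
$M'\times_BS$ are defined over $k_0$. So each one that meets the fibre $M'_s$
dominates $S$, and has its generic fibre dimension over $s$. It only remains to
show that $M'$ maps into $S$.

If it does not, then $M'\times_BS$ has smaller dimension than $M'$, and so
\begin{equation*}
\dim M'_s<\dim M'-\dim S.
\end{equation*}
Let $B'\subset B$ be a germ of a submanifold through $s$, with $T_sB'$
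complementary to $T_sS$. It is cut out by $\dim S$ equations, so $M'\times_BB'$
has dimension at least $\dim M'-\dim S$ at $[\EE]$. Hence there is an arc in
$M'\times_BB'$, with centre $[\EE]$, whose image in $B'$ is not constant. In
local coordinates centred at $s$, this image is $u^mv+O(u^{m+1})$ for a nonzero
$v\in T_sB'$. Reducing modulo $u^{m+1}$, we find that $\EE$ follows $\ks(v)$. By
the choice of $\EE$ we have $\ks(v)\in V(X_s)^\perp$. Since $S$ is extremal,
this gives $v\in T_sS$, a contradiction.
\end{proof}

\begin{remark}
We do not know whether the component in (2) can always be taken generically
reduced, nor whether the image of a nonreduced component can fail to be
extremal.
\end{remark}

The theorem converts finiteness results for Hodge loci into statements that are
uniform in the rank and the Chern classes. Here is one instance.

\begin{corollary}
Let $B\subset\PP^{125}$ parametrize the nonsingular quintic threefolds. There is
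a proper Zariski closed subset $B_0\subset B$ such that every generically
reduced component of $M$ either dominates $B$, or maps into a single
$\mathrm{PGL}_5$-orbit, or maps into $B_0$.
\end{corollary}

\begin{proof}
The Hodge locus for $H^3$ is a countable union of proper closed subvarieties of
$B$, the strict special subvarieties. By Baldi--Klingler--Ullmo
\cite[Cor.~1.6]{BKU24}, the union $B_0$ of those on which the period map is
nonconstant is Zariski closed. Let $S\ne B$ be extremal. Then $a(S)>0$, so the
Hodge structure $H^3(X_s,\QQ)$ is reducible for very general $s\in S$. It is
irreducible for a very general quintic, so $S$ lies in a strict special
subvariety. If $S$ is not contained in an orbit, then the period map is
nonconstant on $S$ by the infinitesimal Torelli theorem, and $S\subset B_0$.
\end{proof}

\section{Two Fermat threefolds}

We end by computing $a(X)$ in two cases. One of them shows that the conditions
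in Corollary \ref{cor:count} can hold on a simply connected threefold with many
moduli, and the other that they can fail by a single dimension.

We recall the cohomology of the Fermat threefold $F_d\subset\PP^4$ of degree $d$
from Shioda \cite{shioda79}. Under the diagonal action of $d$-th roots of unity,
$H^3(F_d,\CC)$ is a direct sum of one dimensional eigenspaces $H_{\mathbf{a}}$.
They are indexed by the tuples $\mathbf{a}=(a_0,\dots,a_4)$ of nonzero elements
of $\ZZ/d$ with sum zero. If the entries are represented in $\{1,\dots,d-1\}$ and
add up to $qd$, then $H_{\mathbf{a}}$ has Hodge type $(4-q,q-1)$.

Call $\mathbf{a}$ \emph{split} if two of its entries add up to zero in $\ZZ/d$.
Shioda's inductive structure theorem shows that then
\begin{equation}\label{eq:shioda}
H_{\mathbf{a}}\subset N(F_d)\otimes\CC.
\end{equation}
For $a_3+a_4=0$, the cycles responsible are the $d$ families of lines which join
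the plane curve $x_3=x_4=0$ in $F_d$ to the points $x_0=x_1=x_2=0$ in $F_d$.

\begin{theorem}
\begin{enumerate}
\item On the Fermat quintic there is a stable rank $2$ bundle fixing $100$ of
the $101$ moduli. No vector bundle stabilizes the Fermat quintic.
\item The Calabi--Yau threefold
\begin{equation*}
X=\{x_0^6+x_1^6+x_2^6+x_3^6+w^3=0\}\subset\PP(1,1,1,1,2)
\end{equation*}
has $103$ moduli, and is stabilized by a stable rank $2$ bundle with trivial
determinant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=5$, and suppose $\mathbf{a}$ is not split. Then its entries lie in
$\{c,2c\}$ for some $c$. If $j$ of them equal $2c$, their sum is $jc$, so $j$ is
$0$ or $5$. Thus only the four constant tuples are not split. Their eigenspaces
span a rational subspace which is irreducible as a rational representation of
the group, and which contains $H^{3,0}$. The subspace $N(F_5)$ is invariant
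under the group and has no part of type $(3,0)$, so it meets this subspace in
zero. By \eqref{eq:shioda} it has dimension $204-4=200$. So $a(F_5)=100$, and
(1) follows from Theorem \ref{thm:main}.

The threefold $X$ in (2) is nonsingular, as it misses the singular point of the
weighted projective space. It is the quotient of $F_6$ by $x_4\mapsto-x_4$, with
$w=x_4^2$. Pushing forward identifies $H^3(X,\CC)$ with the sum of those
$H_{\mathbf{a}}$ that have $a_4=\pm2$, and it maps $N(F_6)$ into $N(X)$. For each
sign there are $(5^4-1)/6=104$ tuples, so $h^{2,1}(X)=103$.

Suppose $a_4=2$ and $\mathbf{a}$ is not split. Then $a_0,\dots,a_3$ have sum $4$
modulo $6$, at most one of them is $3$, and they all lie in $\{1,2,3\}$ or they
all lie in $\{2,3,5\}$. In the second case the sum is $0$ or $2$ modulo $3$,
which is impossible. In the first case the sum is an integer between $4$ and
$9$, so $\mathbf{a}=(1,1,1,1,2)$. The case $a_4=-2$ is the complex conjugate.
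The two eigenspaces we have found have types $(3,0)$ and $(0,3)$, so
\eqref{eq:shioda} gives $a(X)=h^{2,1}(X)$. Now apply Corollary \ref{cor:count}.
\end{proof}

\end{document}
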